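# Acoustic solitons in a periodic waveguide: persistence under losses of arbitrary strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study sound pulses in a waveguide of periodically varying cross section, subject to viscothermal and vortex-shedding losses. Experiments indicate that such pulses remain close to solitons under strong dissipation, whereas the existing theory requires weak dissipation. Starting from the transmission-line model of the waveguide, we derive a damped Korteweg–de Vries equation with an error bound. For this equation we prove an explicit persistence estimate that does not depend on the loss coefficients. For example, when nonlinear losses of any strength have removed half the energy of a soliton, at least 99% of the remainder still belongs to a single soliton. We also obtain the amplitude–velocity–width relations for strong nonlinear losses. When its amplitude has halved, the pulse is 8% narrower than the lossless soliton, and the advance of its center of mass obeys the lossless velocity law to about 4%.

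## I. Introduction

A soliton owes its shape to a balance between nonlinearity and dispersion, which ties its width and velocity to its amplitude [1]. Dissipation disturbs this balance, and in airborne acoustics it is rarely small.

Acoustic solitons in air were first observed in waveguides loaded with Helmholtz resonators [2,3]. Ioannou Sougleridis *et al.* [4] later generated them in a waveguide of alternating cross section, where vortex shedding causes strong nonlinear losses. They compared their measurements with a lossless Boussinesq equation and with simulations of a lossy transmission line (TL). The pulses were slightly narrower than lossless solitons, and their velocities followed the lossless law well. The origin of this robustness was left open. Subsequent work has provided lossless effective equations for periodic pipes [5] and for waveguide networks [6].

Damped Korteweg–de Vries (KdV) solitons have a long history of their own. Adiabatic perturbation theory [7] has been applied to quadratic friction [8] and refined by matched asymptotics [9]. Rigorous stability results allowing large changes of amplitude were obtained by Westdorp and Hupkes [10] for small multiplicative forcing. All these works assume that the perturbation acts slowly enough for the soliton to readjust.

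In this work we remove that assumption. We bound the departure from a soliton by the *amount* of energy lost, whatever the *rate* of loss.

In Section II we reduce the TL model to a damped KdV equation. Section III contains the main result, a persistence bound valid for all loss coefficients. In Section IV we find the pulse characteristics under strong losses and relate them to the observations of Ref. [4]. Section V concludes, and the proofs are given in the Appendices.

## II. 1D modeling

### A. Transmission line

The supercell model of Ref. [4], for the pressure $p_n$ and the flux $v_n$, reads

$$
\begin{aligned}
L_n\dot v_n+(R_n+G_n|v_n|)v_n&=p_{n-1}-p_n,\\
C_n\frac{d}{dt}(p_n-bp_n^2)&=v_n-v_{n+1}.
\end{aligned}\tag{1}
$$

We allow arbitrary $N$-periodic coefficients $L_n,C_n>0$ and $R_n,G_n\ge0$ on an infinite line. We choose units in which $b=1$ and $\sum L_n=\sum C_n=1$, with sums taken over one cell. The cell containing site $n$ is labeled $j(n)$.

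Let $s_n=L_1+\dots+L_n$. The dispersion coefficient is

$$
D=\sum_{l\ge1}\frac{|\mu_l|^2}{(2\pi l)^2},\qquad \mu_l=\sum_{n=1}^N C_ne^{-2\pi ils_n}. \tag{2}
$$

It is positive, because the $\mu_l$ are the Fourier coefficients of a nonuniform measure. For two finely discretized segments of equal length and cross sections $S_1,S_2$, Parseval's identity gives $D\to\frac1{24}(S_2-S_1)^2/(S_2+S_1)^2$.

### B. Effective damped KdV equation

Consider pulses extending over about $1/\varepsilon$ cells. Nonlinearity, dispersion and both losses enter at the same order when $R_n/\varepsilon^3$ and $G_n/\varepsilon$ are held fixed. Define

$$
\nu=\frac{\sum R_n}{2D\varepsilon^3},\qquad g=\frac{3\sum G_n}{\varepsilon},
$$

and let $u(\xi,\tau)$ solve

$$
u_\tau+6uu_\xi+u_{\xi\xi\xi}=-F(u),\qquad F(u)=\nu u+g|u|u. \tag{3}
$$

Throughout, the initial profile belongs to $H^4\cap L^1$. Equation (3) then has a unique global solution. Put

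$$
P(x,t)=6D\varepsilon^2\,u\big(\varepsilon(x-t),D\varepsilon^3t\big).
$$

**Result 1.** *Fix any $\nu,g\ge0$ and $\tau_0>0$. For sufficiently small $\varepsilon$, the solution of (1) with $p_n(0)=v_n(0)=P(j(n),0)$ satisfies*

$$
\|p_n-P(j(n),t)\|_{\ell^2}+\|v_n-P(j(n),t)\|_{\ell^2}\le C\varepsilon^{5/2} \tag{4}
$$

*for $0\le t\le\tau_0/(D\varepsilon^3)$, with $C$ independent of $\varepsilon$.*

The relative error is thus $O(\varepsilon)$ in $\ell^2$ and $O(\varepsilon^{1/2})$ in the maximum norm. The proof is in Appendix A. The lossless counterpart is known for polyatomic chains [11]. Through Eq. (4), the pulse profiles described below carry over to the TL in the long-wave limit.

## III. Solitons under arbitrary losses

Without losses, Eq. (3) has the solitons $2\kappa^2\operatorname{sech}^2[\kappa(\xi-4\kappa^2\tau)]$. Their energy $E=\int u^2d\xi$ equals $16\kappa^3/3$.

The leading soliton contained in a general pulse is determined by the largest eigenvalue $\kappa^2$ of [1,12]

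$$
\psi_{\xi\xi}+u\psi=\kappa^2\psi,\qquad \psi>0,\qquad\int\psi^2d\xi=1 . \tag{5}
$$

It is the soliton that would emerge in front if the pulse entered a lossless section. The fraction of the energy that does not belong to it is

$$
\delta=1-\frac{16\kappa^3}{3E}. \tag{6}
$$

One has $\delta\ge0$, with equality only for an exact soliton. Let $E_0$ be the initial energy.

**Result 2.** *For all $\nu,g\ge0$, the quantity $E\,(\sqrt\delta+\frac16)$ is nonincreasing as long as $\delta\le0.16$. In particular, a pulse launched as a soliton obeys*

$$
\delta\le\frac1{36}\Big(\frac{E_0}{E}-1\Big)^2\qquad\text{while } E\ge E_0/3, \tag{7}
$$

*and the constant $1/36$ is optimal. If $\nu=0$, then for every $g\ge0$ it obeys*

$$
\delta\le\frac1{100}\Big(\frac{E_0}{E}-1\Big)^2\qquad\text{while } E\ge E_0/4. \tag{8}
$$

When half the energy has been dissipated, a single soliton therefore carries more than 97% of the remainder, for any mixture of the two losses. For purely nonlinear losses it carries at least 99%.

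The bound is uniform because the lossless terms of Eq. (3) conserve both $E$ and $\kappa$. Only the losses can change $\delta$. The rates of change of $\delta$ and $E$ are both linear in $(\nu,g)$, so the overall loss strength cancels in their ratio. Appendix B bounds this ratio over all profiles with $\delta\le0.16$. The use of an eigenvalue deficit to measure the distance from $\operatorname{sech}^2$ profiles is known in spectral theory [13]. What we add is its explicit control along the dissipative flow.

Result 2 also yields an amplitude–width relation. Split the pulse as

$$
u=q+r,\qquad q=4\kappa\psi^2 .
$$

The core $q$ has area $4\kappa$ and coincides with $u$ for a soliton. Appendix B shows that

$$
\int r^2d\xi\le\delta E,\qquad \Big|\frac{\max q}{2\kappa^2}-1\Big|\le\sqrt{\frac{8\delta}{3(1-\delta)}} . \tag{9}
$$

Define the width of the core as its area divided by its amplitude. Its ratio to the width of the lossless soliton of equal amplitude is $(2\kappa^2/\max q)^{1/2}$. For $\nu=0$ and $E\ge E_0/2$, this ratio lies between $0.92$ and $1.10$ for every $g$.

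## IV. Pulse characteristics under strong losses

We now take $u(\xi,0)=2\operatorname{sech}^2\xi$, which fixes $\varepsilon$ as the inverse initial width. Define

$$
\theta=2g\int_0^\tau e^{-\nu s}ds,\qquad f=\frac1{\cosh^2\xi+\theta},\qquad U=2e^{-\nu\tau}f .
$$

Define also the displacement $X(\xi,\tau)=\int_0^\tau V\,d\tau'$, where

$$
V=4+12\,(e^{-\nu\tau}-1-2\theta)f+24\,\theta(1+\theta)f^2. \tag{10}
$$

**Result 3.** *For each $\Theta>0$ there are constants $C,\tau_*>0$, independent of $\nu$ and $g$, such that*

$$
\|u-(U-XU_\xi)\|_{H^2}\le Ce^{-\nu\tau}\tau^2 \tag{11}
$$

*whenever $\tau\le\tau_*$ and $\theta\le\Theta$.*

The proof is in Appendix C. For $\nu=0$ we have $\tau=\theta/2g$. At large $g$, Eq. (11) thus covers attenuation by any prescribed factor, with error $O(g^{-2})$.

### A. Amplitude and width

The profile $U$ is even, and the correction $XU_\xi$ is odd and of relative size $O(\tau)$. The correction therefore does not affect the amplitude $A$ or the full width at half maximum $W$ to first order. Up to relative errors $O(\tau^2)$,

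$$
A=\frac{2e^{-\nu\tau}}{1+\theta},\qquad W=2\operatorname{arsinh}\sqrt{1+\theta}.
$$

The lossless soliton of amplitude $A$ has width $W_s=2\sqrt{2/A}\,\operatorname{arsinh}1$. To the same accuracy,

$$
\frac{W}{W_s}=e^{-\nu\tau/2}\,\frac{\operatorname{arsinh}\sqrt{1+\theta}}{\sqrt{1+\theta}\;\operatorname{arsinh}1}. \tag{12}
$$

| Initial amplitude / $A$ | 2 | 3 | 4 |
|---|---|---|---|
| $W/W_s$, strong nonlinear losses only | 0.92 | 0.86 | 0.82 |
| $W/W_s$, strong linear losses only | 0.71 | 0.58 | 0.50 |

The pulse is narrower than the lossless soliton, as observed in Ref. [4], but only slightly so for nonlinear losses. These losses erode the crest faster than the flanks. They thereby supply most of the broadening that the soliton relation requires, even when dispersion has no time to act.

### B. Amplitude and velocity

Let $\nu=0$, fix $\theta$, and let $g$ be large. A pulse moving at the lossless velocity $2A$ would gain a distance $X_s=(2/g)\ln(1+\theta)$ on a linear sound wave.

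The velocities in Ref. [4] were measured from the center of mass. Its leading-order advance is (Appendix C)

$$
X_c=\frac2g\Big\{\theta-\frac6{I_1}\sum_{n\ge2}\frac{\theta^n}{n}\Big[\frac{I_n}{n}-\frac{(1+\theta)I_{n+1}}{n+1}\Big]\Big\}, \tag{13}
$$

where $I_n=\int f^nd\xi$. When the amplitude has halved ($\theta=1$), this gives $X_c/X_s\simeq1.04$.

The crest behaves differently. Equation (10) gives $V(0,\tau)=4$, so to leading order the crest keeps its launch velocity. At $\theta=1$ its advance is $X_s/\ln2\simeq1.44X_s$. Timing both the crest and the center of mass would therefore distinguish this regime from adiabatic decay, where the two move together.

For orientation, consider a 6 kPa soliton in the waveguide of Ref. [4], where $S_2/S_1=3.5$. With $b=\beta/\varrho_0c_0^2$ and $\beta=1.2$, we get $\varepsilon\approx0.6$. One Borda–Carnot expansion loss per cell gives

$$
\sum G_n=\Big(1-\frac{S_1}{S_2}\Big)^2\frac{S_2}{2\beta S_1}\approx0.74,
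$$

so $g\approx4$. This rough estimate places the experiment outside the weak-loss regime. Since $\varepsilon$ is only moderately small, the comparison with experiment is qualitative.

## V. Conclusion

We have proved that, within the long-wave limit of the TL model, solitons survive substantial energy loss however fast that loss occurs. For strong nonlinear losses, explicit formulas give a slight narrowing and a nearly lossless center-of-mass velocity, the two features reported in Ref. [4]. They also predict that the crest outruns the center of mass.

The loss law in Eq. (1) is taken from Ref. [4] and is not derived from the Navier–Stokes equations. The uniform bounds cover the stated energy ranges, and Eq. (13) is established only for large $g$. Velocity relations at intermediate $g$, frequency-dependent wall losses and waveguide networks are natural subjects for further work.

## Appendix A: Derivation of the effective equation

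*Regularity.* Replace $|u|u$ by $u\sqrt{u^2+\eta^2}$, with $0<\eta\le1$, and smooth the data. Standard quasilinear theory [14] gives smooth local solutions. Uniformly in $\eta$, we have $0\le F'\le C(1+|u|)$ and $|F''|\le2g$.

The $L^2$ norm is nonincreasing. The next two KdV invariants,

$$
J_1=\int(\tfrac12u_\xi^2-u^3),\qquad J_2=\int(\tfrac12u_{\xi\xi}^2-5uu_\xi^2+\tfrac52u^4),
$$

change only through $F$. First,

$$
\dot J_1=-\int F'u_\xi^2+3\int u^2F\le C(1+\|u_\xi\|),
$$

which bounds $u$ in $H^1$ on finite intervals. Then $\dot J_2\le C(1+\|u_{\xi\xi}\|^2)$ bounds it in $H^2$.

The function $z=u_\tau$ solves $z_\tau+z_{\xi\xi\xi}+6(uz)_\xi+F'z=0$, whose $H^1$ energy estimate involves only $\|u\|_{H^2}$. Thus $u_\tau$ is bounded in $H^1$ and, by the equation, $u$ is bounded in $H^4$. The $L^2$ estimate for differences gives convergence as $\eta\to0$, and uniqueness. The limit inherits these bounds.

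*Bloch modes.* Collect the variables of one cell in $Y=(p,v)$, with squared norm $\frac12\sum(C_n|p_n|^2+L_n|v_n|^2)$. The linear lossless system $\dot Y=\mathcal AY$ is skew-adjoint. For Bloch wavenumbers $|k|\le k_0$, with $k_0$ small, Rellich's theorem gives analytic orthonormal eigenvectors $e_a(k)$ with eigenvalues $-i\omega_a(k)$.

At $k=0$ the kernel consists of constant $p$ and constant $v$. Summing the equations over a cell shows that the two branches through zero have slopes $\pm1$, with $e_\pm(0)=(1,\pm1)$.

To find the cubic term, interpolate $p_n$ linearly between the points $s_n$. A mode then solves $-p_{ss}=\omega^2\mu p$, where $\mu$ consists of point masses $C_n$ at $s_n$. Insert $p=e^{iks}(1+\sum_{l\ne0}c_le^{2\pi ils})$. The nonzero harmonics give $c_l=\omega^2[\mu_l+O(k)]/(2\pi l)^2$. The zeroth harmonic then gives $k^2=\omega^2[1+2D\omega^2+O(k^3)]$. Hence

$$
\omega_\pm=\pm(k-Dk^3)+O(k^4).
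$$

For $a\ne+$ and small $k_0$, it follows that $|\omega_a-k|\ge c(|k|+|\omega_a|)$ with $c>0$.

*Approximate solution.* Define the cell vector

$$
Q=\big(-2PP_x,\;-(R_n+G_n|P|)P/L_n\big)=\varepsilon^5\Phi(\xi,\tau).
$$

Equation (3) is equivalent to

$$
P_t+P_x+DP_{xxx}=\langle e_+(0),Q\rangle. \tag{A1}
$$

Let $\bar Y=(\bar p,\bar v)$ be the real part of the sequence whose Fourier transform in $j$ is

$$
\hat Pe_+(k)+\sum_{a\ne+}y_ae_a(k)
$$

for $|k|\le k_0$, and zero otherwise. Here $\dot y_a+i\omega_ay_a=\langle e_a,\hat Q\rangle$ and $y_a(0)=0$.

We have $\hat Q=\varepsilon^4e^{-ikt}\hat\Phi(k/\varepsilon,\tau)$. Estimating the Duhamel integral directly, and also after one integration by parts, gives

$$
|y_a|\le C\varepsilon^4M(k/\varepsilon)\min\big(\varepsilon^{-3},|\omega_a-k|^{-1}\big),
$$

where $M(K)=|\hat\Phi(K,0)|+\int_0^{\tau_0}|\hat\Phi_\tau|\,d\tau$.

The regularity bounds give $M\in L^2$. Moreover, $M$ is bounded for $|K|\le1$. Indeed, $u^2$, $|u|u$ and their $\tau$ derivatives are bounded in $L^1$, and the Fourier transform of Eq. (3) then bounds $\hat u$ and $\hat u_\tau$ there. Consequently

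$$
\|y_a\|^2\le C\varepsilon^9\int M^2\min(\varepsilon^{-6},\varepsilon^{-2}K^{-2})\,dK\le C\varepsilon^5,
$$

and the equation for $y_a$ gives $\|\dot y_a\|\le C\varepsilon^{9/2}$.

For any $\phi\in H^1$, the integer samples of its part with $|k|>k_0$ have $\ell^2$ norm at most $C\|\phi_x\|$. Also $e_+(k)-e_+(0)=O(k)$. Therefore

$$
\bar Y=Pe_+(0)+B,\qquad\|B\|\le C\varepsilon^{5/2},\qquad\|\dot B\|\le C\varepsilon^{7/2}. \tag{A2}
$$

By Eq. (A1),

$$
\|\dot{\bar Y}-\mathcal A\bar Y-Q\|\le C(\|\partial_x^4P\|+\|Q_x\|)\le C\varepsilon^{11/2}.
$$

The actual nonlinear and loss terms of $\bar Y$ also differ from $Q$ by $O(\varepsilon^{11/2})$. This follows from Eq. (A2), the scalings of $R_n$ and $G_n$, and the bounds $|P|\le C\varepsilon^2$, $|P_t|\le C\varepsilon^3$ and $\|P_t+P_x\|_{H^1}\le C\varepsilon^{9/2}$. So $\bar Y$ solves Eq. (1) with a residual $O(\varepsilon^{11/2})$ in $\ell^2$.

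*Error estimate.* We use the relative energy method [15]. With $d_n=p_n-\bar p_n$, set

$$
\mathcal H=\sum_{n\in\mathbb Z}\Big[\tfrac12L_n(v_n-\bar v_n)^2+C_nd_n^2\big(\tfrac12-\bar p_n-\tfrac23d_n\big)\Big].
$$

While the pressures are small, $\mathcal H$ is equivalent to the squared $\ell^2$ error. In $\dot{\mathcal H}$ the coupling terms telescope. The loss terms are nonpositive, because the loss law is nondecreasing. Only $\sum C_n\dot{\bar p}_nd_n^2$ and the residual remain, so

$$
\dot{\mathcal H}\le C\varepsilon^3\mathcal H+C\varepsilon^{11/2}\sqrt{\mathcal H},\qquad\mathcal H(0)\le C\varepsilon^5 .
$$

Gronwall's inequality gives $\mathcal H\le C\varepsilon^5$ on the whole interval. This keeps the pressures small and proves Eq. (4).

## Appendix B: Proof of the uniform bound

Set $\Delta=E-\frac{16}3\kappa^3=\delta E$. The eigenvalue in Eq. (5) is simple, and the KdV terms leave it unchanged [12]. Hence $d\kappa^2/d\tau=-\int\psi^2F$, and

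$$
\dot E=-2\int uF\,d\xi,\qquad\dot\Delta=-2\int rF\,d\xi. \tag{B1}
$$

At any given instant we may rescale so that $\kappa=1$. This changes only $\nu$, $g$ and the unit of time. The assumption $\delta\le0.16$ then gives $\frac{16}3\le E\le6.35$ and $\Delta<1.02$.

### 1. Exact identities

We use the cumulative probability as a coordinate, and later the Darboux transform. Both devices appear in the work of Benguria and Loss on eigenvalue inequalities [16]. Let

$$
m=-1+2\int_{-\infty}^\xi\psi^2,\qquad y=\frac{\psi_\xi}\psi,\qquad w=y+m,\qquad\Omega=\int_{-1}^mw\,dm .
$$

Integrals in $m$ without limits run over $(-1,1)$. Since $u\to0$, we have $y\to\mp1$ as $\xi\to\pm\infty$.

From $m_\xi=q/2$, $q_\xi=2yq$ and $u=1-y_\xi-y^2$, we obtain $q_m=4(w-m)$ and

$$
q=2(1-m^2)+4\Omega,\qquad r=-2\Omega-w_\xi+2mw-w^2,
$$

with $\Omega(\pm1)=0$. For a function $h(m)$ with at most logarithmic growth at $\pm1$, integration by parts gives

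$$
\int rqh\,d\xi=\int\big[(2w^2-4\Omega)h+qwh_m\big]dm. \tag{B2}
$$

The choice $h=1$ gives $\int rq\,d\xi=\int(4mw+2w^2)\,dm$. Also $\int q^2d\xi=\frac{16}3-8\int mw\,dm$. Expanding $E=\int(q+r)^2d\xi$, we find

$$
\Delta=\int r^2d\xi+4\int w^2dm. \tag{B3}
$$

Together with $|\Omega|\le\frac12\int|w|\,dm\le\sqrt{\Delta/8}$, this proves Eq. (9). It also gives

$$
-\int ru\,d\xi\le-4\int mw\,dm-\tfrac12\Delta. \tag{B4}
$$

The choice $h=q$ gives $\int rq^2d\xi=\int q\,[6w^2-4(m\Omega)_m]\,dm$. Integrating by parts,

$$
\int rq^2d\xi=\int\big(6qw^2-8\Omega^2+\tfrac{16}3m^3w\big)dm .
$$

Since $|u|u$ is increasing, $r(|u|u-q^2)\ge0$. Hence

$$
-\int r|u|u\,d\xi\le-\tfrac{16}3\int m^3w\,dm+8\int\Omega^2dm. \tag{B5}
$$

### 2. A pointwise bound

The Darboux transform $\tilde u=1+y_\xi-y^2$ satisfies $u^2-\tilde u^2=-4y_\xi(1-y^2)$. Therefore $\int\tilde u^2d\xi=\Delta$.

The functions

$$
a_\pm=\frac{q}{2(1\pm m)}\mp y
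$$

satisfy $\pm\partial_\xi a_\pm+a_\pm^2-1=-\tilde u$. By l'Hôpital's rule they tend to $1$ at both ends. Squaring and integrating, we get for either function, and at every point,

$$
\Delta=\int\big[a_\xi^2+(a^2-1)^2\big]d\xi\ge2\int|a_\xi||a^2-1|\,d\xi\ge\tfrac43(a-1)^2|a+2| .
$$

Since $\Delta<27/16$, $a$ never reaches $1/4$. Thus $a>1/4$ and $(a-1)^2\le\Delta/3$. Finally, $2w=(1-m)(a_--1)-(1+m)(a_+-1)$, so

$$
|w|\le\sqrt{\Delta/3},\qquad q\le2(1-m^2)\big(1+2\sqrt{\Delta/3}\big). \tag{B6}
$$

The second inequality uses $|\Omega|\le(1-|m|)\max|w|$.

### 3. The terms linear in $w$

Given $\lambda(m)$ and a test function $h=H_m$, put $\zeta=\lambda-4H-2(1-m^2)h_m$. Equation (B2) can be rewritten as

$$
\int\lambda w\,dm=\int rqh\,d\xi+\int\big(\zeta w-2hw^2+2h_{mm}\Omega^2\big)dm .
$$

The boundary terms vanish for the functions used below, since $\Omega=O(1-|m|)$. Apply the Cauchy–Schwarz inequality jointly to the first two terms, using Eqs. (B3) and (B6). This gives

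$$
\int\lambda w\,dm\le\Gamma\sqrt\Delta+\frac{\Gamma\Delta}{\sqrt3}+\int\big(2h_{mm}\Omega^2-2hw^2\big)dm, \tag{B7}
$$

where $\Gamma^2=\int[4(1-m^2)h^2+\frac14\zeta^2]\,dm$.

Our test functions are built from

$$
\chi=(1+m)\ln\frac{1+m}2-(1-m)\ln\frac{1-m}2 .
$$

This function vanishes at $\pm1$ and satisfies

$$
\chi'=2+\ln\frac{1-m^2}4,\qquad\chi''=-\frac{2m}{1-m^2},\qquad\chi'''\le-2.
$$

Integration by parts gives the only nonpolynomial integrals needed:

$$
\int m\chi=\frac29,\qquad\int m^3\chi=\frac8{75},\qquad\int\big[(1-m^2)\chi'^2+\chi^2\big]=\frac49 .
$$

*Linear losses.* For $\lambda=-4m$, take $H=(2\chi-m)/3$. Then $\zeta=-8\chi/3$ and $\Gamma^2=16/27$.

Here $h_{mm}<0$, $h\le1-\frac43\ln2<\frac1{12}$ and $\int h=-\frac23$. By Eq. (B6),

$$
-2\int hw^2\le\frac{2\Delta}3\int\big(\tfrac1{12}-h\big)=\frac{5\Delta}9 .
$$

Since $\Gamma/\sqrt3=4/9$, Eqs. (B4) and (B7) give

$$
-\int ru\,d\xi\le\sqrt{16\Delta/27}+\tfrac12\Delta. \tag{B8}
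$$

*Nonlinear losses.* For $\lambda=-16m^3/3$, take $H=(16\chi+6m^3-10m)/15$. Write $\gamma=16/15$, $\rho=(18m^2-10)/15$ and $\phi=m-m^3$. Then $h=\gamma\chi'+\rho$ and $\zeta=2\gamma(\phi-2\chi)$, so

$$
\begin{aligned}
\Gamma^2&=\tfrac{16}9\gamma^2+8\gamma\!\int(1-m^2)\rho\chi'+4\!\int(1-m^2)\rho^2+\gamma^2\!\int\phi^2-4\gamma^2\!\int\phi\chi\\
&\simeq2.02272-2.71044+1.32199+0.17338-0.52591 .
\end{aligned}
$$

The exact value is $6656/23625<0.531^2$.

The maximum of $h$ occurs at $m^2=1/9$ and equals $(24-16\ln\frac92)/15<0$. Since $\int h=-8/15$, we get $-2\int hw^2\le16\Delta/45$.

Next, $h_{mm}\le4/15$, and Wirtinger's inequality gives $\int\Omega^2\le(4/\pi^2)\int w^2\le\Delta/\pi^2$. In Eqs. (B5) and (B7) together, the coefficient of $\Delta$ is therefore at most

$$
\frac{0.531}{\sqrt3}+\frac{16}{45}+\frac{128}{15\pi^2}<1.53 .
$$

Thus

$$
-\int r|u|u\,d\xi\le0.531\sqrt\Delta+1.53\,\Delta. \tag{B9}
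$$

### 4. Elimination of the loss coefficients

Let $\sigma=\sqrt\delta$ and $\Lambda=\ln(E_0/E)$. By Eq. (B1), $\dot\Lambda=\alpha_1+\alpha_2$, where

$$
\alpha_1=2\nu,\qquad\alpha_2=\frac{2g}E\int|u|^3d\xi .
$$

Keller's sharp eigenvalue inequality [17] states that $\kappa^5\le\frac5{36}\int|u|^3d\xi$. Hence $g\le5E\alpha_2/72$.

Wherever $\sigma>0$, we have $\dot\sigma=\dot\Delta/(2\sqrt{\Delta E})+\sigma\dot\Lambda/2$. Equations (B1), (B8) and (B9) then yield

$$
\dot\sigma\le\Big(\frac16+\frac{3\sigma}4\Big)\alpha_1+\Big[\frac\sigma2+\frac5{72}\big(0.531\sqrt E+1.53\,\sigma E\big)\Big]\alpha_2, \tag{B10}
$$

where $E=16/[3(1-\sigma^2)]$ inside the bracket. In this form the inequality is scale invariant. As $\sigma$ is continuous, it suffices to integrate it over the intervals where $\sigma>0$.

For $\sigma\le0.4$, the bracket is at most $0.093+1.175\sigma\le\frac16+\sigma$. So $\dot\sigma\le(\frac16+\sigma)\dot\Lambda$, which is the stated monotonicity. If $\sigma(0)=0$, it gives $\sigma\le(e^\Lambda-1)/6$. This stays below $0.4$ for $e^\Lambda\le3$, which proves Eq. (7).

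For $\sigma\le0.3$ we have $E\le5.861$, and the bracket is at most $0.0893+\frac98\sigma$. If $\nu=0$ and $\sigma(0)=0$, then

$$
\sigma\le0.0794\big[(E_0/E)^{9/8}-1\big].
$$

The right side is convex in $E_0/E$, vanishes at $1$, and is below $0.3$ at $4$. It is therefore at most $(E_0/E-1)/10$ in between, which proves Eq. (8).

For the optimality of Eq. (7), take $g=0$ and let $\nu\to\infty$ with $s=e^{-\nu\tau}$ fixed. By Result 3, whose proof is independent of this Appendix, $u\to2s\operatorname{sech}^2\xi$. For this profile $\kappa(\kappa+1)=2s$. As $s\to1$,

$$
\delta=1-\kappa^3/s^2\sim(1-s)^2/9,\qquad E_0/E-1\sim2(1-s).
$$

Hence $1/36$ cannot be lowered.

## Appendix C: The strong-loss expansion

*Error estimate.* Direct differentiation gives $U_\tau=-\nu U-gU^2$ and

$$
f_\xi^2=4f^2-4(1+2\theta)f^3+4\theta(1+\theta)f^4. \tag{C1}
$$

Differentiating Eq. (C1) shows that $6UU_\xi+U_{\xi\xi\xi}=VU_\xi$.

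Let $U_1=-XU_\xi$ and $\bar U=U+U_1$. For $\theta\le\Theta$ and each fixed $l$, we have $|\partial_\xi^lU|\le CU$ and $|\partial_\xi^lX|\le C\tau$. For small $\tau_*$, it follows that $\bar U>0$ and $|\bar U_\xi|+|\bar U_{\xi\xi}|\le C\bar U$.

Since $\partial_\tau U_1=-VU_\xi-(\nu+2gU)U_1$, the residual of $\bar U$ in Eq. (3) is

$$
\mathcal R=6(UU_1)_\xi+6U_1\partial_\xi U_1+\partial_\xi^3U_1+gU_1^2 .
$$

Using $2g\tau e^{-\nu\tau}\le\theta$, we obtain $\|\mathcal R\|_{H^2}\le Ce^{-\nu\tau}\tau$.

The error $z=u-\bar U$ solves

$$
z_\tau+z_{\xi\xi\xi}+6(\bar Uz)_\xi+6zz_\xi+\nu z+g(2\bar Uz+z^2-2u_-^2)=-\mathcal R,
$$

where $u_-=\min(u,0)$. On the set where $u<0$, both $|u|$ and $\bar U$ are at most $|z|$. The derivative bounds on $\bar U$ then give $\|u_-^2\|_{H^2}\le C\|z\|_{H^2}^2$.

The $H^2$ energy estimate for $Z=e^{\nu\tau}\|z\|_{H^2}$ is therefore

$$
\dot Z\le C(1+ge^{-\nu\tau})(Z+Z^2)+C\tau,\qquad Z(0)=0 .
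$$

The time integral of $1+ge^{-\nu\tau}$ is at most $\tau_*+\Theta/2$. For small $\tau_*$, Gronwall's inequality gives $Z\le C\tau^2$, which is Eq. (11).

*Center of mass.* For $\nu=0$, Eq. (10) reduces to $V=4(1-6\theta f^2\sinh^2\xi)$. Integrating in time,

$$
X=\frac2g\Big\{\theta-6\sinh^2\xi\sum_{n\ge2}\frac{(\theta f)^n}n\Big\}.
$$

The center of mass of $\bar U$ is $-\int\xi Xf_\xi\,d\xi/I_1$. Substituting $\sinh^2\xi=1/f-(1+\theta)$ and integrating by parts gives Eq. (13). By Eq. (11), the center of mass of $u$ over the window $|\xi|\le\ln g$ differs from this by $O(g^{-2}\ln^{3/2}g)$.

At $\theta=1$, we have $I_1=\sqrt2\operatorname{arsinh}1\simeq1.24645$. Integrating $(\ln f)_{\xi\xi}$ and $(f^n)_{\xi\xi}$ with the help of Eq. (C1) gives

$$
I_2=\frac{3I_1-2}4,\qquad4(n+1)I_{n+2}=3(2n+1)I_{n+1}-2nI_n\quad(n\ge1).
$$

The first four terms of the sum in Eq. (13) are $0.04952$, $0.00689$, $0.00136$ and $0.00033$. Each term is the integral of $-\xi f_\xi\sinh^2\xi\,(\theta f)^n/n\ge0$. Since $\theta f\le\frac12$, each is at most half the preceding one. The sum thus lies between $0.0580$ and $0.0585$, which gives $1.036<X_c/X_s<1.041$.
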